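\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asm}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of asymptotic normality for the global self-weighted quasi-maximum exponential likelihood estimator in ARMA--GARCH models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Ling (2011) proved that the global self-weighted quasi-maximum exponential likelihood estimator (QMELE) of an ARMA--GARCH model is asymptotically normal under a fractional moment condition. This paper gives a proof of their theorem that uses no bracketing, chaining or maximal inequality. The criterion is split into a smooth part and a convex part, and the convexity lemma is applied at a radius set by the estimator itself. The one estimate needed concerns a fixed ray, and it follows from a variance bound and Fubini's theorem. The rate of convergence and the limit law are then obtained in a single step.
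\end{abstract}

\noindent\textit{AMS subject classifications.} 62F12, 62M10.

\noindent\textit{Key words and phrases.} ARMA--GARCH model, asymptotic normality, convexity lemma, self-weighted QMELE, strong consistency.

\section{Introduction}

Consider observations from the ARMA--GARCH model
\begin{align}
y_t&=\mu+\sum_{i=1}^p\phi_iy_{t-i}+\sum_{i=1}^q\psi_i\e_{t-i}+\e_t,\label{11}\\
\e_t&=\eta_t\sqrt{h_t},\qquad h_t=\alpha_0+\sum_{i=1}^r\alpha_i\e_{t-i}^2+\sum_{i=1}^s\beta_ih_{t-i},\label{12}
\end{align}
in which $\alpha_0>0$, the remaining $\alpha_i$ and $\beta_i$ are nonnegative, and the innovations $\eta_t$ are i.i.d.\ with mean zero. The Gaussian quasi-likelihood estimator has a normal limit at rate $\sqrt n$ under fourth moment conditions on $\eta_t$ and $\e_t$; see Francq and Zako\"{\i}an (2004). Ling (2007) used weights to reduce the condition on $\e_t$ to a fractional moment. For pure GARCH models, Berkes and Horv\'ath (2004) showed that the Laplace likelihood requires only $E\eta_t^2<\infty$. Zhu and Ling (2011) combined the two devices. Their main result, Theorem 2.2 there, is the asymptotic normality of the global minimizer of the weighted Laplace criterion.

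This criterion is neither smooth nor convex, and the difficulty is to show that its global minimizer lies within $O_p(n^{-1/2})$ of the true value. Davis and Dunsmuir (1997) linearized the ARMA residuals to obtain a convex criterion on neighborhoods of size $n^{-1/2}$. Their method was used by Pan, Wang and Yao (2007) for infinite variance ARMA models. It was also used by Bardet, Boularouk and Djaballah (2017), whose theorem on the unweighted Laplace estimator assumes symmetric innovations and observations of finite variance. An expansion on such neighborhoods does not by itself locate the global minimizer. At a larger distance $\|u\|$, convexity guarantees only linear growth, while the error of linearization is $o_p(n\|u\|^2)$. Zhu and Ling (2011) closed this gap by the bracketing method of Huber (1967) and Pollard (1985), applied on dyadic annuli. Noh and Lee (2016) followed the same route for quantile regression, and Kulyk and Masuda (2026), in a continuous-time problem, improve the rate in several stages.

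In this paper we apply the convexity lemma of Pollard (1991) at the \emph{random} radius $\max(\|\hat u_n\|,n^{-1/2})$, where $\hat u_n$ is the estimation error. That lemma asks only for pointwise convergence, so it is enough to control the convex part along one fixed ray. On a ray the centered convex part is an integral of martingales, and its expected size can be bounded under the integral sign. We have not seen this argument elsewhere. The remaining ingredients are known. The linearization is in the spirit of Davis and Dunsmuir (1997), the integral formula is a form of the identity of Knight (1998), and the final comparison with the minimizer of a quadratic is due to Pollard (1985). No lemma of Zhu and Ling (2011) or Ling (2007) is assumed.

Section 2 states the theorem and derives it from three lemmas, two of which are proved in Section 3. Section 4 concludes. The Appendix supplies derivative bounds, identifiability and consistency.

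\section{Global self-weighted QMELE}

The setting is that of Zhu and Ling (2011, Section 2). The parameter is $\theta=(\gamma',\delta')'\in\mathbb R^m$, with $\gamma=(\mu,\phi_1,\dots,\phi_p,\psi_1,\dots,\psi_q)'$ and $\delta=(\alpha_0,\dots,\alpha_r,\beta_1,\dots,\beta_s)'$. It ranges over a compact set $\Theta$ on which the sign conditions after (\ref{12}) hold, and the true value $\theta_0$ is interior to $\Theta$. The data are the strictly stationary causal solution of (\ref{11})--(\ref{12}) at $\theta_0$. They are therefore ergodic and adapted to $\F_t=\sigma\{\eta_k:k\le t\}$. Given the past of $y_t$, let $\e_t(\gamma)$ and $h_t(\theta)$ be the stationary solutions of
\begin{equation}\label{21}
\begin{split}
\e_t(\gamma)&=y_t-\mu-\sum_{i=1}^p\phi_iy_{t-i}-\sum_{i=1}^q\psi_i\e_{t-i}(\gamma),\\
h_t(\theta)&=\alpha_0+\sum_{i=1}^r\alpha_i\e_{t-i}^2(\gamma)+\sum_{i=1}^s\beta_ih_{t-i}(\theta).
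\end{split}
\end{equation}
Put $\sigma_t(\theta)=\sqrt{h_t(\theta)}$, $\lambda_t(\theta)=\log\sigma_t(\theta)$ and $\eta_t(\theta)=\e_t(\gamma)/\sigma_t(\theta)$. An omitted argument means $\theta_0$. Let $w_t=w(y_{t-1},y_{t-2},\dots)$ for a bounded, positive, measurable function $w$. The self-weighted QMELE $\hat\theta_{sn}$ is any measurable minimizer over $\Theta$ of
\[
L_{sn}(\theta)=\frac1n\sum_{t=1}^nw_tl_t(\theta),\qquad l_t(\theta)=\lambda_t(\theta)+|\eta_t(\theta)|.
\]

Write $\phi(z)=1-\sum_{i=1}^p\phi_iz^i$, $\psi(z)=1+\sum_{i=1}^q\psi_iz^i$, $\alpha(z)=\sum_{i=1}^r\alpha_iz^i$ and $\beta(z)=1-\sum_{i=1}^s\beta_iz^i$. The assumptions are those of Zhu and Ling (2011), less their condition on $\alpha(1)$, which we do not need.

\begin{asm}\label{a1}
Throughout $\Theta$, the polynomials $\phi$ and $\psi$ are coprime and have no zeros in $|z|\le1$, and $(\phi_p,\psi_q)\ne(0,0)$.
\end{asm}
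\begin{asm}\label{a2}
Throughout $\Theta$, the polynomials $\alpha$ and $\beta$ are coprime, $(\alpha_r,\beta_s)\ne(0,0)$, and $\sum_{i=1}^s\beta_i<1$.
\end{asm}
\begin{asm}\label{a3}
The variable $\eta_t^2$ is integrable and is not a.s.\ constant.
\end{asm}
\begin{asm}\label{a4}
For every $\rho\in(0,1)$, the variable $\xi_t=1+\sum_{i\ge1}\rho^{i-1}|y_{t-i}|$ satisfies $E[(w_t+w_t^2)\xi_t^3]<\infty$.
\end{asm}
\begin{asm}\label{a5}
There is $\iota>0$ with $E|\e_t|^{2\iota}<\infty$.
\end{asm}

A condition on leading coefficients is void when both orders are zero. We first record consistency, whose proof is in the Appendix.

\begin{theorem}\label{t1}
Let Assumptions \ref{a1}--\ref{a5} hold, let $E|\eta_t|=1$, and let zero be the unique median of $\eta_t$. Then $\hat\theta_{sn}\to\theta_0$ a.s.
\end{theorem}

Remark \ref{rA} deals with a median that is not unique. For the limit law we add the following assumption, which implies uniqueness.

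\begin{asm}\label{a6}
$E|\eta_t|=1$, and the distribution function $G$ of $\eta_t$ has $G(0)=1/2$ and a bounded continuous density $g$ with $g(0)>0$.
\end{asm}

From now on $\rho$ and the closed ball $U$ about the origin are those of Lemma \ref{lA1}, $C$ is a generic constant, $\nabla$ denotes differentiation in $\theta$, and $x^-=\max(-x,0)$. Define
\[
\zeta_t=\operatorname{sgn}\eta_t,\qquad a_t=\frac{\nabla\e_t(\gamma_0)}{\sigma_t},\qquad b_t=\frac{\nabla h_t(\theta_0)}{2h_t},\qquad H_t=\xi_t^3(1+|\eta_t|).
\]
The vectors $a_t$ and $b_t$ are $\F_{t-1}$-measurable and bounded by $C\xi_t$, and $E(w_tH_t)<\infty$. The matrices of Zhu and Ling (2011) are $\Sigma_0=\Sigma_1+\Sigma_2$ and $\Omega_0$, where
\begin{gather*}
\Sigma_1=g(0)E(w_ta_ta_t'),\qquad \Sigma_2=\tfrac12E(w_tb_tb_t'),\\
\Omega_0=E(w_t^2a_ta_t')+(E\eta_t^2-1)E(w_t^2b_tb_t').
\end{gather*}

Since $|x|=\zeta_tx+2[\zeta_tx]^-$, we may write
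\begin{equation}\label{22}
l_t(\theta)=S_t(\theta)+2[\zeta_t\eta_t(\theta)]^-,\qquad S_t(\theta)=\lambda_t(\theta)+\zeta_t\eta_t(\theta).
\end{equation}
The function $S_t$ is twice continuously differentiable on $\theta_0+U$. We have $\nabla\eta_t(\theta_0)=a_t-\eta_tb_t$ and, with all derivatives taken at $\theta$,
\begin{equation}\label{23}
\nabla^2\eta_t(\theta)=\frac{\nabla^2\e_t-\nabla\e_t\nabla\lambda_t'-\nabla\lambda_t\nabla\e_t'}{\sigma_t(\theta)}+\eta_t(\theta)\bigl(\nabla\lambda_t\nabla\lambda_t'-\nabla^2\lambda_t\bigr).
\end{equation}
Lemma \ref{lA1} therefore gives
\begin{equation}\label{24}
\|\nabla^2\eta_t(\theta)\|+\|\nabla^2S_t(\theta)\|\le CH_t\qquad\text{on }\theta_0+U.
\end{equation}
We approximate the second term of $l_t(\theta_0+u)$ in (\ref{22}) by the convex function
\[
D_t(u)=2[\zeta_t(\eta_t+a_t'u)]^-=|\eta_t+a_t'u|-|\eta_t|-\zeta_ta_t'u,\qquad u\in\mathbb R^m,
\]
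and define $R_t(u)$ for $u\in U$ by
\[
l_t(\theta_0+u)-l_t(\theta_0)=u'\nabla S_t(\theta_0)+\tfrac12u'\nabla^2S_t(\theta_0)u+D_t(u)+R_t(u).
\]
With $T_n=\sum_{t=1}^nw_t\nabla S_t(\theta_0)$ and $J_n=\frac12\sum_{t=1}^nw_t\nabla^2S_t(\theta_0)$, it follows that
\begin{equation}\label{25}
L_n(u):=n[L_{sn}(\theta_0+u)-L_{sn}(\theta_0)]=u'T_n+u'J_nu+\sum_{t=1}^nw_tD_t(u)+\sum_{t=1}^nw_tR_t(u).
\end{equation}
Three lemmas describe these terms. Each is stated under Assumptions \ref{a1}--\ref{a6}.

\begin{lem}\label{l1}
$n^{-1/2}T_n\to_dN(0,\Omega_0)$ and $n^{-1}J_n\to\Sigma_2$ a.s.
\end{lem}
\begin{proof}
We have $E\zeta_t=0$, $E|\eta_t|=1$ and $E[\zeta_t(1-|\eta_t|)]=-E\eta_t=0$. Hence the vectors
\[
w_t\nabla S_t(\theta_0)=w_t[\zeta_ta_t+(1-|\eta_t|)b_t]
\]
are stationary ergodic martingale differences with finite covariance $\Omega_0$. Normalized sums of such a sequence converge in law to $N(0,\Omega_0)$ [Billingsley (1961)]. By (\ref{23}),
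\[
E[\nabla^2S_t(\theta_0)\mid\F_{t-1}]=\nabla^2\lambda_t+(b_tb_t'-\nabla^2\lambda_t)=b_tb_t',
\]
so the second claim follows from (\ref{24}) and the ergodic theorem.
\end{proof}

\begin{lem}\label{l2}
For every random sequence $u_n=o_p(1)$,
\[
\sum_{t=1}^nw_tD_t(u_n)=nu_n'\Sigma_1u_n+o_p(1+n\|u_n\|^2).
\]
\end{lem}

\begin{lem}\label{l3}
For every random sequence $u_n=o_p(1)$, $\sum_{t=1}^nw_tR_t(u_n)=o_p(n\|u_n\|^2)$.
\end{lem}

The main theorem of Zhu and Ling (2011) now follows.

\begin{theorem}\label{t2}
Under Assumptions \ref{a1}--\ref{a6}, $\sqrt n(\hat\theta_{sn}-\theta_0)=O_p(1)$ and
\[
\sqrt n(\hat\theta_{sn}-\theta_0)\to_dN\bigl(0,\tfrac14\Sigma_0^{-1}\Omega_0\Sigma_0^{-1}\bigr).
\]
\end{theorem}
\begin{proof}
Since $w_t>0$ and $g(0)>0$, Lemma \ref{lA2}(ii) shows that $\Sigma_0$ is positive definite. Let $u_n^*=-\Sigma_0^{-1}T_n/(2n)$. By Lemma \ref{l1}, $\sqrt nu_n^*$ has the stated limit law. By (\ref{25}) and the three lemmas, every $u_n=o_p(1)$ satisfies
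\[
L_n(u_n)=n(u_n-u_n^*)'\Sigma_0(u_n-u_n^*)-n(u_n^*)'\Sigma_0u_n^*+o_p(1+n\|u_n\|^2).
\]
This applies to $u_n^*$ and, by Theorem \ref{t1}, to $\hat u_n=\hat\theta_{sn}-\theta_0$. Both lie in $U$ with probability tending to one. On that event, with $\Delta_n=\sqrt n(\hat u_n-u_n^*)$,
\[
0\ge L_n(\hat u_n)-L_n(u_n^*)=\Delta_n'\Sigma_0\Delta_n+o_p(1+\|\Delta_n\|^2),
\]
where we used $\sqrt nu_n^*=O_p(1)$. Thus $\|\Delta_n\|^2/(1+\|\Delta_n\|^2)=o_p(1)$, that is, $\Delta_n=o_p(1)$. Both assertions follow.
\end{proof}

\begin{rem}
The density enters only through $G(x)=\frac12+g(0)x+o(x)$. It therefore suffices that $G(0)=1/2$ and that $G$ has a positive derivative $g(0)$ at the single point $0$. The condition $E\eta_t=0$ enters the proof of Theorem \ref{t2} only through the covariance in Lemma \ref{l1}. Without it, one subtracts $E\eta_t\cdot E[w_t^2(a_tb_t'+b_ta_t')]$ from $\Omega_0$.
\end{rem}

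\section{Proofs of Lemmas \ref{l2} and \ref{l3}}

We use the \emph{convexity lemma}: if $F_n$ are random convex functions on $\mathbb R^m$, and $F_n(v)$ converges in probability to a finite nonrandom $F(v)$ for each fixed $v$, then $\sup_{\|v\|\le1}|F_n(v)-F(v)|=o_p(1)$. See Pollard (1991) or Andersen and Gill (1982); it is the stochastic form of Theorem 10.8 in Rockafellar (1970). It places no restriction on the way $F_n$ depends on the data.

We also use an elementary fact. Call a stationary sequence of continuous random functions $Q_t$ on $U$ \emph{negligible} if $|Q_t(u)|\le CH_t\|u\|^2$ and, a.s., $Q_t(u)=o(\|u\|^2)$ as $u\to0$. In that case
\begin{equation}\label{31}
\sum_{t=1}^nw_tQ_t(u_n)=o_p(n\|u_n\|^2)\qquad\text{whenever }u_n=o_p(1).
\end{equation}
Indeed, for $c>0$ and small $d>0$, Markov's inequality bounds the probability that the sum exceeds $cn\|u_n\|^2$ in absolute value by
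\[
P(\|u_n\|>d)+c^{-1}E\Bigl[w_t\sup_{0<\|u\|\le d}|Q_t(u)|/\|u\|^2\Bigr].
\]
Let $n\to\infty$ and then $d\to0$, using dominated convergence.

\begin{proof}[Proof of Lemma \ref{l2}]
Let $\tau_n=\max(\|u_n\|,n^{-1/2})$ and
\[
F_n(v)=\frac1{n\tau_n^2}\sum_{t=1}^nw_tD_t(\tau_nv).
\]
Each $F_n$ is convex. It suffices to prove that $F_n(v)\to v'\Sigma_1v$ in probability for each fixed $v$. The convexity lemma then allows us to take $v=u_n/\tau_n$, and $n\tau_n^2\le1+n\|u_n\|^2$.

Fix $v$. Integrating $\eta_t$ out of $D_t(u)$ gives $\kappa(a_t'u)$, where
\begin{equation}\label{32}
\kappa(x)=E|\eta_t+x|-1=\int_0^x[1-2G(-y)]\,dy.
\end{equation}
Since $G(y)=\frac12+g(0)y+o(y)$ and $G$ is bounded, we have $\kappa(x)=g(0)x^2+o(x^2)$ at zero and $|\kappa(x)|\le Cx^2$ everywhere. So $\kappa(a_t'u)-g(0)(a_t'u)^2$ is negligible. By (\ref{31}) and the ergodic theorem,
\begin{equation}\label{33}
\frac1{n\tau_n^2}\sum_{t=1}^nw_t\kappa(\tau_na_t'v)=v'\Sigma_1v+o_p(1).
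\end{equation}

It remains to compare $F_n(v)$ with this sum. Put $c_t=-\zeta_ta_t'v$. For all $\tau>0$,
\[
w_tD_t(\tau v)=2w_t\max(\tau c_t-|\eta_t|,0)=\int_0^\tau k_t(z)\,dz,\qquad k_t(z)=2w_tc_tI(|\eta_t|<zc_t).
\]
Let $\bar k_t(z)=E[k_t(z)\mid\F_{t-1}]$ be obtained by integrating out $\eta_t$, so that $w_t\kappa(\tau a_t'v)=\int_0^\tau\bar k_t(z)\,dz$ for all $\tau>0$. For fixed $z$, the sum $M_n(z)=\sum_{t=1}^n[k_t(z)-\bar k_t(z)]$ has orthogonal terms. Hence
\[
E|M_n(z)|\le\sqrt n\,\omega(z),\qquad\omega(z)^2=4E\bigl[w_t^2(a_t'v)^2I(|\eta_t|<z|a_t'v|)\bigr].
\]
The function $\omega$ is bounded, and $\omega(z)\to0$ as $z\downarrow0$ because $\eta_t\ne0$ a.s. For $0<z\le\tau_n$ we have $n\tau_n^2\ge\max(1,nz^2)$. The difference between $F_n(v)$ and the left side of (\ref{33}) is therefore at most
\[
\frac1{n\tau_n^2}\int_0^{\tau_n}|M_n(z)|\,dz\le\int_0^\infty\frac{|M_n(z)|}{\max(1,nz^2)}\,dz .
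\]
The right side no longer involves $\tau_n$. By Fubini's theorem and the substitution $x=\sqrt n\,z$, its expectation is at most
\[
\int_0^\infty\frac{\omega(x/\sqrt n)}{\max(1,x^2)}\,dx,
\]
which tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
By (\ref{31}), it is enough to show that $R_t$ is negligible. By (\ref{22}), $R_t$ is the sum of the second-order Taylor remainder of $S_t$, which is negligible by (\ref{24}), and of
\[
K_t(u)=2[\zeta_t\eta_t(\theta_0+u)]^--2[\zeta_t(\eta_t+a_t'u)]^-.
\]
For $\theta=\theta_0+u$, Lemma \ref{lA1} gives a constant $C_0$ such that $|\e_t(\gamma)-\e_t|/\sigma_t$ and $|a_t'u|$ are both at most $C_0\xi_t\|u\|$.

If $|\eta_t|>C_0\xi_t\|u\|$, then $\eta_t(\theta_0+u)$ and $\eta_t+a_t'u$ both have the sign of $\eta_t$, so $K_t(u)=0$. In particular, $K_t$ a.s.\ vanishes near the origin. If $|\eta_t|\le C_0\xi_t\|u\|$, then $\nabla\eta_t(\theta_0)=a_t-\eta_tb_t$ and (\ref{24}) give
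\[
|K_t(u)|\le2|\eta_t(\theta_0+u)-\eta_t-a_t'u|\le2|\eta_t|\,|b_t'u|+CH_t\|u\|^2\le CH_t\|u\|^2 .
\]
So $K_t$ is negligible as well.
\end{proof}

\section{Concluding remarks}

The proof of Zhu and Ling (2011) constructs brackets, covers dyadic annuli and sums tail bounds over them. Here that work is replaced by the convexity lemma and one integral. Their separate expansions of the remaining terms are replaced by (\ref{31}), and no preliminary proof of the $\sqrt n$ rate is needed. Lemma \ref{l2} does not use the ARMA--GARCH structure, so the argument may be useful for other criteria built from absolute values of smooth residuals. We have not revisited two further results of that paper, on the replacement of the initial values (Theorem 2.3) and on the one-step local QMELE (Theorem 3.1).

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lem}{0}
\setcounter{rem}{0}
\section*{Appendix}

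Assumptions \ref{a1}--\ref{a5} are in force. By Assumption \ref{a5}, all series below with geometrically decaying coefficients converge absolutely a.s. Bounds like those of Lemma \ref{lA1} appear in Ling (2007). We need only a crude version, which follows from an inequality of Glaeser (1963) for nonnegative functions; its proof is included.

\begin{lem}\label{lA1}
The functions $\e_t(\gamma)-\e_t$ and $\sigma_t(\theta)$ are $\F_{t-1}$-measurable, continuous on $\Theta$ and twice continuously differentiable in its interior. There are $\rho\in(0,1)$ and a closed ball $U$ about the origin such that:
\begin{enumerate}
\item[\rm(i)] on $\Theta$, $\;C^{-1}\le\sigma_t(\theta)\le C\xi_t$ and $|\eta_t(\theta)|\le C\xi_t(1+|\eta_t|)$;
\item[\rm(ii)] on $\theta_0+U\subset\Theta$, $\;\|\nabla\e_t\|+\|\nabla^2\e_t\|+\|\nabla\lambda_t\|\le C\xi_t$ and $\|\nabla^2\lambda_t\|\le C\xi_t^2$.
\end{enumerate}
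\end{lem}
\begin{proof}
Expand $\phi(z)/\psi(z)=1+\sum_{k\ge1}\pi_kz^k$ and $\alpha(z)/\beta(z)=\sum_{k\ge1}\nu_kz^k$, noting that $\nu_k\ge0$. Then
\[
\e_t(\gamma)=y_t-\frac{\mu}{\psi(1)}+\sum_{k\ge1}\pi_ky_{t-k},\qquad h_t(\theta)=\frac{\alpha_0}{\beta(1)}+\sum_{k\ge1}\nu_k\e_{t-k}^2(\gamma).
\]
By compactness, there is $\rho<1$ such that $\psi$ and $\beta$ are bounded away from zero on $|z|\le\rho^{-3}$, uniformly over $\Theta$. By Cauchy's estimate, $\pi_k$, $\nu_k$ and their first two derivatives in $\theta$ are uniformly $O(\rho^{3k})$. Hence $\e_t(\gamma)-y_t$ and its first two derivatives are bounded by $C\xi_t$. For $k\ge1$, it follows that $\e_{t-k}(\gamma)$ and its first two derivatives are bounded by $C(|y_{t-k}|+\xi_{t-k})\le C\rho^{-k}\xi_t$. So $h_t(\theta)$ and its first two derivatives are bounded by $C\xi_t^2$, and all the series converge uniformly. Also $h_t(\theta)\ge\min_\Theta\alpha_0>0$ and $|\e_t(\gamma)|\le\sigma_t|\eta_t|+C\xi_t$. This proves everything except the bounds on $\lambda_t$.

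Choose $U$, of radius $d$, with $\theta_0+2U$ interior to $\Theta$. For $\theta\in\theta_0+U$, a unit vector $v$ and $|x|\le d$,
\[
0\le h_t(\theta+xv)\le h_t(\theta)+xv'\nabla h_t(\theta)+C\xi_t^2x^2 .
\]
Take $x=\pm c\,\sigma_t(\theta)/\xi_t$, where by (i) the constant $c>0$ can be chosen so that $|x|\le d$. This gives $\|\nabla h_t(\theta)\|\le C\xi_t\sigma_t(\theta)$. Now use $\nabla\lambda_t=\nabla h_t/(2h_t)$ and $\nabla^2\lambda_t=\nabla^2h_t/(2h_t)-2\nabla\lambda_t\nabla\lambda_t'$.
\end{proof}

The next lemma is the usual identifiability argument; compare Francq and Zako\"{\i}an (2004).

\begin{lem}\label{lA2}
{\rm(i)} If $\e_t(\gamma)=\e_t$ and $h_t(\theta)=h_t$ a.s., then $\theta=\theta_0$. {\rm(ii)} If $v'\nabla\e_t(\gamma_0)=v'\nabla h_t(\theta_0)=0$ a.s., then $v=0$.
\end{lem}
\begin{proof}
By stationarity, the hypotheses hold for all $t$. In case (i), put $v=\theta-\theta_0$ and subtract the recursions (\ref{21}) at $\theta$ and $\theta_0$. In case (ii), differentiate them at $\theta_0$ in the direction $v$. In both cases we obtain
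\[
c_1+P_1(B)y_t+P_2(B)\e_t=0,\qquad c_2+P_3(B)\e_t^2+P_4(B)h_t=0\qquad\text{a.s.}
\]
Here $B$ is the backshift, and $P_1,\dots,P_4$ vanish at zero and have degrees at most $p,q,r,s$. Their coefficients, together with $c_1$ and $c_2$, are the coordinates of $v$.

A series $\sum_{k\ge1}f_k\e_{t-k}^j$, with $j=1$ or $2$ and geometrically decaying $f_k$, is a.s.\ constant only if all $f_k=0$. Otherwise the first nonzero $f_k$ would make $\eta_{t-k}^2$ measurable with respect to $\F_{t-k-1}$, and hence constant. Let $\phi,\psi,\alpha,\beta$ be taken at $\theta_0$. Up to constants, $y_t$ equals $(\psi/\phi)(B)\e_t$ and $h_t$ equals $(\alpha/\beta)(B)\e_t^2$. Hence $P_1\psi+P_2\phi=0$ and $P_3\beta+P_4\alpha=0$. By coprimality,
\[
(P_1,P_2)=A_1\cdot(\phi,-\psi),\qquad(P_3,P_4)=A_2\cdot(-\alpha,\beta)
\]
for polynomials $A_1,A_2$ that vanish at zero. By comparison of degrees, $A_1\ne0$ would force $\phi_p=\psi_q=0$, and $A_2\ne0$ would force $\alpha_r=\beta_s=0$. So every $P_i$ is zero, and then $c_1=c_2=0$.
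\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{lA1}(i), $\sup_\Theta|l_t(\theta)|\le CH_t$. Averages of a stationary ergodic sequence of continuous functions on a compact set, with integrable supremum, converge uniformly to their mean a.s.\ [Ranga Rao (1962)]. Thus $L_{sn}$ converges uniformly, a.s., to the continuous function $L(\theta)=E[w_tl_t(\theta)]$. It suffices to show that $\theta_0$ is the only minimizer of $L$.

The variables $x_t=\sigma_t/\sigma_t(\theta)$ and $d_t=[\e_t(\gamma)-\e_t]/\sigma_t$ are $\F_{t-1}$-measurable, and $\eta_t(\theta)=x_t(\eta_t+d_t)$. With $\kappa(x)=E|\eta_t+x|-1$ as in (\ref{32}), conditioning on $\F_{t-1}$ gives
\[
L(\theta)-L(\theta_0)=E\bigl\{w_t[(x_t-1-\log x_t)+x_t\kappa(d_t)]\bigr\}.
\]
Both terms in square brackets are nonnegative. The first vanishes only if $x_t=1$. The second vanishes only if $d_t=0$, because zero is the unique median. So $L(\theta)\le L(\theta_0)$ implies $\theta=\theta_0$, by Lemma \ref{lA2}(i).
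\end{proof}

\begin{rem}\label{rA}
Zhu and Ling (2011) state consistency for a zero median and use its uniqueness in the proof. For $r=0$ uniqueness cannot be dropped, as the sample median shows. For $r\ge1$ it can, because $x_t=1$ a.s.\ already forces $d_t=0$. Indeed, let $\alpha_{01}>0$ be the true value of $\alpha_1$. If $h_t(\theta)=h_t$, then $\alpha_1(\eta_{t-1}+d_{t-1})^2-\alpha_{01}\eta_{t-1}^2$ is $\F_{t-2}$-measurable. The support of $\eta_t$ has at least three points, since a two-point law with mean and median zero has $\eta_t^2$ constant. The coefficients of $\eta_{t-1}^2$ and $\eta_{t-1}$ must therefore vanish, which gives $\alpha_1=\alpha_{01}$ and $d_{t-1}=0$.
\end{rem}

\end{document}
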